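\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}[1]{\noindent{\bf Proof#1:}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\title{On the Higher $\alpha$-Invariants of Smooth Cubic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we compute Tian's invariants $\alpha_{m,k}$ of every smooth cubic surface, for all $m$ and $k$. They are given by a finite formula in terms of explicit sets of lattice points, and they depend only on whether the surface has an Eckardt point. In particular, for $m\geq2$ the invariant $\alpha_{m,2}$ equals $\frac{2m}{3m-2}$ if there is an Eckardt point and $\frac{3m}{4m-2}$ if there is none. The first value is the sharp form of Shi's inequality $\alpha_{m,2}>\frac23$.
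\end{abstract}

\section{Introduction}

A Fano manifold of dimension $n$ carries a K\"ahler-Einstein metric when its $\alpha$-invariant exceeds $\frac{n}{n+1}$ \cite{T1}. Cubic surfaces are a borderline case for this criterion. By a theorem of Cheltsov \cite{Ch}, the $\alpha$-invariant of a smooth cubic surface is $\frac23$ if the surface has an Eckardt point, that is, a point lying on three of its lines, and is $\frac34$ otherwise. In his solution of the K\"ahler-Einstein problem for surfaces \cite{T2}, Tian handled the borderline case by measuring the singularities of pencils as well as those of single divisors. Let us recall the resulting invariants.

Throughout, $X\subset\C P^3$ is a smooth cubic surface, $H=-K_X$, $m$ is a positive integer, and
$$R_m=H^0(X,mH),\qquad h_m=\dim R_m=\tfrac32m(m+1)+1.$$
For a subspace $V\subset R_m$ with basis $f_1,\dots,f_k$, let $c(V)$ be the supremum of the numbers $c$ for which $(|f_1|^2+\dots+|f_k|^2)^{-c}$ is integrable on $X$. This is the log canonical threshold of the base ideal of $V$.

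\begin{defi}[Tian \cite{T2}, \cite{T3}]
For $1\leq k<h_m$, put
$$\alpha_{m,k}(X)=\inf\{m\,c(V)\ |\ V\subset R_m,\ \dim V=k\}.$$
\end{defi}

Tian's definition asks for a uniform bound on the integrals over all orthonormal $k$-tuples. It gives the same number, by the semicontinuity theorem of Demailly and Koll\'ar \cite{DK}; compare \cite[Section 2]{Shi}. Tian estimated $\alpha_{m,2}$ when $6$ divides $m$, and Shi removed this restriction.

\begin{thm}[Shi \cite{Shi}]\label{shi}
If $X$ has an Eckardt point, then $\alpha_{m,2}(X)>\frac23$ for every $m$.
\end{thm}

Cheltsov and Kosta \cite{CK} obtained strict inequalities of this kind for some singular Del Pezzo surfaces and for smooth hypersurfaces of degree $n$ in $\C P^n$. Macbeth \cite{Ma} gave a criterion for K\"ahler-Einstein metrics that uses $\alpha_{m,k}$ for larger $k$, and Jin and Rubinstein \cite{JR} studied these invariants on toric Fano manifolds. To our knowledge, their values on cubic surfaces had not been determined for $k\geq2$. For pencils we find the following.

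\begin{thm}\label{pencil}
We have $\alpha_{1,2}(X)=1$, and for $m\geq2$,
$$\alpha_{m,2}(X)=\begin{cases}\dfrac{2m}{3m-2}&\text{if $X$ has an Eckardt point,}\\[2ex]
\dfrac{3m}{4m-2}&\text{otherwise.}\end{cases}$$
\end{thm}

Thus, when there is an Eckardt point and $m\geq2$, the sum $1/\alpha_{m,1}+1/\alpha_{m,2}$ that appears in Tian's argument is exactly $3-\frac1m$.

Theorem \ref{pencil} is a special case of a formula for all $m$ and $k$. Let $\N=\{0,1,2,\dots\}$ and $\Sg=\N\setminus\{1\}$, and consider the finite sets
\begin{align*}
E_m&=\{(i,j)\in\N^2\ |\ i-j\leq m,\ \ j\leq m,\ \ i\text{ is even if }j=m\},\\
T_m&=\{(i,j)\in\N^2\ |\ i-j\leq m,\ \ 8m-5i-4j\in\Sg\},\\
\Sigma_m&=\{(i,j)\in\N^2\ |\ |i-j|\leq m,\ \ i\leq2m,\ \ j\leq 2m\}.
\end{align*}
For a finite set $\Gamma\subset\N^2$ with at least $h_m$ points and for $1\leq s\leq\infty$, list the numbers
$$\frac{i+sj}{1+s},\qquad (i,j)\in\Gamma,$$
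in increasing order and with repetitions. For $s=\infty$ the fraction means $j$. Let $\mu_k(\Gamma,s)$ be the $(h_m-k+1)$-th number in the list. If $|\Gamma|=h_m$, as is the case for $E_m$ and $T_m$, this is the $k$-th largest one.

\begin{thm}[Main Theorem]\label{main}
Let $X$ be a smooth cubic surface, $m\geq1$ and $1\leq k<h_m$. If $X$ has an Eckardt point, then
$$\frac{m}{\alpha_{m,k}(X)}=\max_{1\leq s\leq\infty}\mu_k(E_m,s).$$
If $X$ has no Eckardt point, then
$$\frac{m}{\alpha_{m,k}(X)}=\max\Big\{\max_{2\leq s\leq\infty}\mu_k(E_m,s),\ \max_{1\leq s\leq2}\mu_k(T_m,s),\ \max_{1\leq s\leq2}\mu_k(\Sigma_m,s)\Big\}.$$
\end{thm}

These are finite formulas. Indeed, $\mu_k(\Gamma,s)$ is piecewise linear in $\frac1{1+s}$, so each maximum is attained at an endpoint or at one of the finitely many $s$ for which two points of $\Gamma$ give the same number. In the range where $\alpha_{m,k}<1$ they take the following form.

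\begin{thm}\label{small}
Put $A=2$ if $X$ has an Eckardt point and $A=3$ otherwise. Let $e_1\leq e_2\leq\cdots$ be the sequence in which each $e\in\N$ occurs $\lfloor e/A\rfloor+1$ times if $e$ is even, and $\lfloor e/A\rfloor$ times if $e$ is odd. If $m\geq e_k$, then
$$\alpha_{m,k}(X)=\frac{Am}{(A+1)m-e_k}.$$
If $m<e_k$, then $\alpha_{m,k}(X)\geq1$.
\end{thm}

The sequence begins $0,2,2,3,4,4,4,5,5$ for $A=2$ and $0,2,3,4,4,5,6,6,6$ for $A=3$. The case $k=1$ is Cheltsov's theorem for cubic surfaces, which we do not use. For surfaces with Eckardt points, Theorem \ref{closed} below gives a closed formula for all but at most $3m$ of the $h_m-1$ values of $k$.

Tian conjectured that $\alpha_{m,k}$ is constant for large $m$ when $k$ is fixed \cite[Conjecture 5.3]{T3}. This is known to fail on some toric manifolds (see \cite{JR}), and Theorem \ref{shi} already rules it out when there is an Eckardt point. Theorem \ref{small} shows that on every smooth cubic surface, and for every $k\geq2$, the sequence is eventually strictly decreasing.

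The proof starts from a theorem of Varchenko, which reduces the problem to monomial valuations. We bound each of them by the set of leading exponents of $R_m$ for a monomial order, which we are free to choose independently of the weights of the valuation. Such sets are the discrete Okounkov bodies of \cite{LM} and \cite{JRT}, and the dependence of Okounkov bodies on the weights was studied for the plane in \cite{CFK}. The division into cases by the tangent plane section, and the estimates by intersection with its components, follow \cite{Ch} and \cite{Shi}. Newton polygons and blow-ups at the same special points were used for the $\delta$-invariant of cubic surfaces in \cite{PW}, \cite{CZ} and \cite{AZ}. The $\delta$-invariant involves an asymptotic average of vanishing orders, while here we need each vanishing order at each level $m$.

Section 2 contains the reduction to leading exponents. In section 3 we find the points of $X$ that give $E_m$, $T_m$ and $\Sigma_m$. We prove the main theorem in section 4, and deduce the closed formulas in section 5.

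\section{Preliminaries on Tian's invariants}

Let $B$ be a germ of a smooth analytic curve at $p\in X$. We call local coordinates $(x,y)$ at $p$ \emph{adapted} to $B$ if $B=\{y=0\}$. For a real number $s\geq1$, put
$$v_{B,s}\Big(\sum a_{ij}x^iy^j\Big)=\min\{i+sj\ |\ a_{ij}\neq0\}.$$
This valuation does not depend on the adapted coordinates, and $v_{B,1}=\mult_p$. We apply it to sections and divisors through local equations, and we write $Z(f)$ for the divisor of a section $f$. The following properties are immediate:
\begin{equation}\label{basic}
v_{B,s}(f)\leq\ord_p(f|_B),\qquad v_{B,s}=v_{B',s}\ \text{ if }s\leq(B\cdot B')_p,
\end{equation}
and $v_{B,s}\leq v_{B,s'}\leq\frac{s'}{s}v_{B,s}$ for $s\leq s'$. For $v=v_{B,s}$ and $1\leq k\leq h_m$, set
$$v(V)=\min_{f\in V}v(f),\qquad w_k(v)=\max\{v(V)\ |\ V\subset R_m,\ \dim V=k\}.$$
Then $w_k(v_{B,s})$ is continuous in $s$. We write $c_p$ for the local version of $c$ at $p$.

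\begin{thm}[Varchenko \cite{Var}; see {\cite[Theorem 6.40]{KSC}} and \cite{Pae}]\label{var}
For a nonzero holomorphic germ $f$ vanishing at a smooth point $p$ of a surface,
$$\frac1{c_p(f)}=\sup_{B,\ s\geq1}\frac{v_{B,s}(f)}{1+s}.$$
\end{thm}

\begin{prop}\label{reduce}
We have
$$\frac m{\alpha_{m,k}(X)}=\sup_{p,\ B,\ s\geq1}\frac{w_k(v_{B,s})}{1+s}.$$
\end{prop}

\pf{} Fix $p$ and a $k$-dimensional $V$, and let $M=\sup_{B,s}v_{B,s}(V)/(1+s)$. It suffices to show that $1/c_p(V)=M$, and we may assume that $p$ is a base point of $V$. Integration over the sets $\{|x|\leq\varepsilon,\ |y|\leq\varepsilon^s\}$ gives $1/c_p(V)\geq M$.

Conversely, for $r\geq k$ choose $f_1,\dots,f_r\in V$ such that any $k$ of them form a basis. Let $M_0$ bound the multiplicities at $p$ of the nonzero elements of $V$. For each $v=v_{B,s}$, at most $k-1$ of the $f_i$ satisfy $v(f_i)>v(V)$, and all of them satisfy $v(f_i)\leq sM_0$. By Theorem \ref{var},
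$$\frac r{c_p(V)}\leq\frac1{c_p(f_1\cdots f_r)}\leq rM+(k-1)M_0.$$
Now divide by $r$ and let $r\to\infty$. \epf

Let $\Gamma\subset\N^2$ have $h_m$ points. We say that $\Gamma$ \emph{bounds} $v_{B,s}$ if $w_k(v_{B,s})\leq(1+s)\mu_k(\Gamma,s)$ for all $k$, and that $\Gamma$ \emph{computes} $v_{B,s}$ if equality holds for all $k$. For two sets of the same size, we write $\Gamma\preceq_s\Gamma'$ if there is a bijection $\Gamma\to\Gamma'$ that does not decrease $i+sj$. Equivalently, each half-plane $\{i+sj\geq t\}$ contains at least as many points of $\Gamma'$ as of $\Gamma$.

Fix coordinates adapted to $B$ and a well-ordering of $\N^2$ compatible with addition. Let $\nu(f)$ be the least exponent occurring in $f\neq0$. Then $\nu(fg)=\nu(f)+\nu(g)$, and for every subspace $V\subset R_m$ the set $\nu(V)$ of values on $V\setminus\{0\}$ has $\dim V$ elements. We use three kinds of orders:
\begin{itemize}
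\item $\nu_s^+$ compares $i+sj$ first and then $j$;
\item $\nu_s^-$ compares $i+sj$ first and then $i$;
\item $\nu_\infty$ compares $j$ first and then $i$.
\end{itemize}

\begin{lem}\label{lead}
For any of these orders, $\nu(R_m)$ bounds $v_{B,s}$ for every $s\geq1$. Moreover, $\nu_s^\pm(R_m)$ computes $v_{B,s}$.
\end{lem}

\pf{} If $V=\{f\in R_m\,|\,v_{B,s}(f)\geq t\}$, then $\nu(V)\subset\nu(R_m)\cap\{i+sj\geq t\}$, with equality for $\nu=\nu^\pm_s$. \epf

The next lemma extends a comparison with $E_m$ from one weight to all larger weights.

\begin{lem}\label{match}
Let $\Gamma\subset\N^2$ have $h_m$ points, each of which has either $j<m$, or $j=m$ and $i$ even. If $\Gamma\preceq_nE_m$ for some $n\geq1$, then $\Gamma\preceq_sE_m$ for all $s\geq n$.
\end{lem}

\pf{} Removing the common points, we get $\Gamma\setminus E_m\preceq_nE_m\setminus\Gamma$. Choose a bijection between these two sets that does not decrease $i+nj$. It increases $j-i$, because $i-j>m$ on the first set and $i-j\leq m$ on the second. It remains to use
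$$(1+n)(i+sj)=(1+s)(i+nj)+(s-n)(j-i).\eqno\Box$$

The set $\Sg$ enters through the following observation.

\begin{lem}\label{gap}
Let $W\subset H^0(\C P^1,\mathcal O(n))$ be a subspace, where $n\geq2$, and let $Z$ be an effective divisor of degree $2$. Suppose that every element of $W$ that vanishes at some point of $Z$ vanishes on $Z$. Then $\dim W\leq n$, and if $\dim W=n$, then $W$ has no base point.
\end{lem}

\pf{} For $z\in Z$, the elements of $W$ vanishing at $z$ lie in $H^0(\mathcal O(n)(-Z))$, which has dimension $n-1$. So $\dim W\leq n$. In the case of equality, $z$ is not a base point, and $W$ contains $H^0(\mathcal O(n)(-Z))$, which has no base point outside $Z$. \epf

\section{Leading exponents at points on lines}

We first fix some notation. Write $a_+=\max\{a,0\}$ and
$$\tau(d)=\Big\lceil\frac{d-m}2\Big\rceil_+.$$
The \emph{diagonal} $d$ of a subset of $\N^2$ is its part with $i+j=d$, and a \emph{row} is its part with a given $j$. The diagonal $d$ of $E_m$ is given by
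\begin{equation}\label{diagE}
\tau(d)\leq j\leq d-2\tau(d).
\end{equation}

Given $p\in X$, let $W_d$ be the space of binary forms that occur as the terms of degree $d$ of sections $f\in R_m$ with $\mult_pf\geq d$. Then $\sum_d\dim W_d=h_m$. The values of $j$ on the diagonal $d$ of $\nu_1^+(R_m)$ are the vanishing orders of the elements of $W_d$ at the tangent direction of $B$.

Let $D$ be the section of $X$ by its tangent plane at $p$. It is reduced, and singular at $p$. We use affine coordinates $(x,y,z)$ centered at $p$ in which this plane is $z=0$. Then $R_1$ is spanned by $1,x,y,z$, and $(x,y)$ are local coordinates on $X$. If $\Phi$ is the equation of $X$, then $z|_X$ is a unit times $\Phi(x,y,0)$.

\subsection{Eckardt points and tacnodal points}

We call $p$ \emph{tacnodal} if $D$ consists of a line and a smooth conic tangent to each other at $p$.

\begin{prop}\label{modelE}
Let $L\subset X$ be a line through $p$. Then $E_m$ computes $v_{L,s}$ if $p$ is an Eckardt point and $s\geq1$, and also if $p$ is tacnodal and $s\geq2$.
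\end{prop}

\pf{} Take $L$ as the $x$-axis. In the first case $\Phi(x,y,0)$ is a product of three distinct linear factors, one of which is $y$. In the second case it is $y(y-x^2+axy+by^2)$ after scaling. In both cases the exponents $\nu_s^+$ of $1,x,y,z$ are $(0,0),(1,0),(0,1),(2,1)$. The sums of $m$ of these points form $E_m$, since their row $j$ is $\{0,2,\dots,2j\}+\{0,1,\dots,m-j\}$. So $E_m\subset\nu_s^+(R_m)$. Equality follows from
$$|E_m|=\sum_{j=0}^{m-1}(m+j+1)+(m+1)=h_m.\eqno\Box$$

\subsection{Points on exactly one line}

For $m\geq3$, the set $T_m$ is the disjoint union of $(4,1)+T_{m-3}$, the points $(i,0)$ with $4\leq i\leq m$, and the four columns
\begin{equation}\label{columns}
i=0,1,2,3\quad\text{with}\quad 0\leq j\leq2m,\ 2m-2,\ 2m-3,\ 2m-5\quad\text{respectively}.
\end{equation}
For $m=0,1,2$ it consists of these columns alone, and has $1,4,10$ points. Since $|T_m|-|T_{m-3}|=9m-9=h_m-h_{m-3}$, we have $|T_m|=h_m$.

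\begin{prop}\label{modelT}
Suppose that $p$ lies on exactly one line $L$. Then $T_m$ bounds $v_{B,s}$ for all $B$ and all $s\geq1$. If $p$ is tacnodal, then $T_m$ computes $v_{L,s}$ for $1\leq s\leq2$.
\end{prop}

\pf{} We have $D=L+C$, where $C$ is a smooth conic through $p$, and $L^2=-1$, $C^2=0$, $L\cdot C=2$. Let $f\in R_m$ have multiplicity $d$ at $p$, and write $Z(f)=rL+eC+\Omega$, where $\Omega$ contains neither $L$ nor $C$. Then
$$d-r-e\leq\Omega\cdot L=m+r-2e,\qquad d-r-e\leq\Omega\cdot C=2m-2r.$$
It follows that
\begin{equation}\label{re}
r\geq\tau(d),\qquad r\geq2d-3m,\qquad e\geq3d-5m,
\end{equation}
and $d\geq r+e$ gives $d\leq2m$.

Suppose that $3d<5m$. By (\ref{re}), $\dim W_d\leq d-\tau(d)+1$. On the other hand, the integer $8m-5d+\tau(d)$ is at least $\frac32(5m-3d)>1$. So the diagonal $d$ of $T_m$ is given by $\tau(d)\leq j\leq d$.

Suppose that $3d\geq5m$, and put $\delta=2m-d$. The diagonal $d$ of $T_m$ is now given by $j\in(d-4\delta)+\Sg$ and $j\leq d$, so it has $\max\{4\delta,1\}$ points. The effective divisor
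$$\Omega'=Z(f)-(2d-3m)L-(3d-5m)C$$
satisfies $\mult_p\Omega'=\Omega'\cdot L=\Omega'\cdot C=4\delta$. Thus $W_d=\phi W'$, where $\phi$ is a fixed form of degree $d-4\delta$ and $W'$ consists of forms of degree $4\delta$. If the tangent cone of $\Omega'$ contains the direction of one of the curves $L$ and $C$, then $\Omega'$ contains that curve. Removing it leaves a divisor of multiplicity $4\delta-1$ whose intersection number with the other curve is $4\delta-2$. So $\Omega'$ contains both curves. For $\delta\geq1$, Lemma \ref{gap} therefore applies to $W'$, with $Z$ the tangent cone of $D$. We get $\dim W_d\leq\max\{4\delta,1\}$.

In both cases $\dim W_d$ is at most the size of the diagonal $d$ of $T_m$. Since $|T_m|=h_m$, equality holds for all $d$, and each $W'$ is free of base points. Hence the vanishing orders of $W_d$ at any direction are, term by term, at most the values of $j$ on this diagonal. Indeed, those values are the largest possible ones in $[0,d]$, except for the lowest value $d-4\delta$ in the second case, and there the lowest vanishing order is at most $\deg\phi=d-4\delta$. Thus $\nu_1^+(R_m)\preceq_sT_m$ for all $s\geq1$, and the first assertion follows from Lemma \ref{lead}.

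Now let $p$ be tacnodal, take $L$ as the $x$-axis, and let $1\leq s<2$. The exponents $\nu_s^+$ of $1,x,y,z$ are $(0,0),(1,0),(0,1),(0,2)$. The description of $W_d$ for $(m,d)=(2,3)$ and $(3,5)$ gives sections $g_2\in R_2$ and $g_3\in R_3$ with
$$\nu_1^+(g_2)=(2,1),\qquad\nu_1^+(g_3)=(4,1).$$
They vanish on $L$ by (\ref{re}), so they have the same exponents for $\nu_s^+$. The powers of $x$ give the row $j=0$ of $T_m$. Multiplying $1,x,g_2,xg_2$ by monomials in $y$ and $z$ gives the remaining points of the columns (\ref{columns}). By induction, $g_3R_{m-3}$ gives $(4,1)+T_{m-3}$. Hence $\nu_s^+(R_m)=T_m$. The case $s=2$ follows by continuity. \epf

\subsection{Points on exactly two lines}

\begin{prop}\label{modelS}
Suppose that $p$ lies on exactly two lines $L_1$ and $L_2$. Then
$$w_k(v_{L_1,s})=(1+s)\mu_k(\Sigma_m,s)\leq(1+s)m$$
for all $k$ and all $s\geq1$. Moreover, choose the coordinates so that $L_1$ and $L_2$ are $y=0$ and $x=0$ near $p$. Then every form in $W_d$ is divisible by $(xy)^{\tau(d)}$. For $d<2m$ the space $W_d$ contains all such forms of degree $d$, and for $d>2m$ it is zero.
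\end{prop}

\pf{} We have $D=L_1+L_2+L_3$ with $p\notin L_3$. By continuity we may take $s$ irrational. For $0\neq f\in R_m$, write $Z(f)=rL_1+eL_2+cL_3+\Omega$, where $\Omega$ contains none of the three lines. Let $\nu_s^+(\Omega)=(i',j')$, so that $(i,j)=\nu^+_s(f)=(e+i',r+j')$. Restricting to the lines, we get
$$i'+sj'\leq m+r-e-c,\qquad i'+sj'\leq s(m-r+e-c),\qquad0\leq m-r-e+c.$$
The first two inequalities give $|i-j|\leq m$. Their sum, together with the third, gives
$$2(i+sj)\leq(1+s)(m+r+e-c)\leq2(1+s)m.$$
In particular $\min\{i,j\}\leq m$, so $i,j\leq2m$. Therefore
\begin{equation}\label{half}
\nu_s^+(R_m)\subset\Sigma_m\cap\{i+sj\leq(1+s)m\}.
\end{equation}
The hexagon $\Sigma_m$ has $3m(m+1)+1=2h_m-1$ points and is symmetric about $(m,m)$. So the right hand side has $h_m$ points, and (\ref{half}) is an equality.\footnote{This description was suggested by the basis of theta functions on the complement of a triangle of lines, which is indexed by $\mathbb Z^2/\pm1$; see \cite{GHKS}.} This proves the first assertion.

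For $s$ close to $1$, the functions $\nu_s^+$ and $\nu_1^+$ agree on $R_m$. So $W_d=0$ for $d>2m$, and the forms in $W_d$ are divisible by $y^{\tau(d)}$. By symmetry they are also divisible by $x^{\tau(d)}$. For $d<2m$, the equality in (\ref{half}) gives $\dim W_d=d-2\tau(d)+1$. \epf

\section{Proof of the main theorem}

The principal step is to show that, for each weight $s$, no germ on any smooth cubic surface gives larger vanishing orders than a line at an Eckardt point.

\begin{thm}\label{key}
For every smooth cubic surface $X$, every smooth germ $B$ at a point $p\in X$ and every $s\geq1$, the set $E_m$ bounds $v_{B,s}$.
\end{thm}

We need two auxiliary sets:
$$F_m=\{(i,j)\in\N^2\ |\ 3m-i-3j\in\Sg\},\qquad Q_m=\{(i,j)\in\N^2\ |\ i\leq2m,\ 2m+i-4j\in\Sg\}.$$
Note that $F_m$ is the set of sums of $m$ points from $\{(0,0),(1,0),(0,1),(3,0)\}$.

\begin{lem}\label{FQ}
Both sets have $h_m$ points. We have $F_m\preceq_sE_m$ for $s\geq1$, and $Q_m\preceq_sE_m$ for $s\geq2$.
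\end{lem}

\pf{} The diagonal $d$ of $F_m$ is given by $0\leq j\leq d-3\tau(d)$. By (\ref{diagE}), translating it by $(-\tau(d),\tau(d))$ gives the diagonal $d$ of $E_m$. This proves the claims on $F_m$.

The involution $(2a+\epsilon,b)\mapsto(2b+\epsilon,a)$ of $\N^2$, where $\epsilon\in\{0,1\}$, preserves $i+2j$. It maps $Q_m$ onto $E_m$, because $2m+2a+\epsilon-4b\in\Sg$ is equivalent to $2b+\epsilon-a\leq m$. So $Q_m\preceq_2E_m$. The only point of $Q_m$ with $j\geq m$ is $(2m,m)$, and Lemma \ref{match} applies. \epf

\begin{lem}\label{plane}
Let $C\subset X$ be an irreducible plane curve that is smooth at $p\in C$. Then $E_m$ bounds $v_{C,s}$ for $s\geq1$ if $C$ is a line or a cubic, and for $s\geq2$ if $C$ is a conic.
\end{lem}

\pf{} Let $\Gamma=\nu_\infty(R_m)$ in coordinates adapted to $C$. By Lemma \ref{lead} it suffices to show that $\Gamma\preceq_sE_m$. The row $j$ of $\Gamma$ consists of the vanishing orders at $p$ of the space $U_j$ of restrictions of $H^0(X,mH-jC)$ to $C$. Put $\delta=m-j$.

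\emph{Lines.} The pencil $|H-C|$ is a conic bundle, and $(mH-jC)\cdot(H-C)=2\delta$. So only rows with $j\leq m$ occur. Since $U_j$ has degree $m+j$, the rows with $j<m$ lie in $E_m$. The space $U_m$ is the pullback of $H^0(\C P^1,\mathcal O(m))$ by the double cover $C\to\C P^1$ induced by the conic bundle. So the row $m$ is $\{0,1,\dots,m\}$ or $\{0,2,\dots,2m\}$. Hence $\Gamma\preceq_sE_m$.

\emph{Cubics.} Again $j\leq m$, and $U_j$ has degree $3\delta$. The orders $3\delta-1$ and $3\delta$ cannot both occur, because a line bundle of degree one on an integral curve of arithmetic genus one has only one independent section. Hence $\Gamma\preceq_sF_m\preceq_sE_m$.

\emph{Conics.} Let $L$ be the line with $L+C\sim H$. The divisor $H+L$ is nef and $(mH-jC)\cdot(H+L)=4\delta$, so $j\leq m$. Each $U_j$ has degree $2m$. If $2j<m$, the row $j$ of $Q_m$ is $\{0,\dots,2m\}$, and it contains that of $\Gamma$.

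Let $2j\geq m$. The row $j$ of $Q_m$ is given by $i\in(2m-4\delta)+\Sg$ and $i\leq2m$, and it has $\max\{4\delta,1\}$ points. Since $(mH-jC)\cdot L=m-2j$, every divisor in $|mH-jC|$ is $(2j-m)L+\Omega$ with $\Omega$ effective, $\Omega\cdot L=0$ and $\Omega\cdot C=4\delta$. So $U_j=\phi U'$, where $\phi$ is fixed of degree $2m-4\delta$. If $\Omega$ meets $L$, then it contains $L$. Thus for $\delta\geq1$, Lemma \ref{gap} applies to $U'$ with $Z=L|_C$, and we get $\dim U_j\leq\max\{4\delta,1\}$.

As $|Q_m|=h_m$, corresponding rows of $\Gamma$ and $Q_m$ have the same size, and each $U'$ is free of base points. So for $2j\geq m$ the lowest order of $U_j$ is at most $2m-4\delta$. Each row of $\Gamma$ is therefore at most the row of $Q_m$, term by term. Hence $\Gamma\preceq_sQ_m\preceq_sE_m$ for $s\geq2$. \epf

\pf{ of Theorem \ref{key}} Let $\Lambda\subset\C P^3$ be the tangent line of $B$ at $p$. If $\Lambda\subset X$, put $C=\Lambda$. Otherwise let $C$ be the section of $X$ by a general plane through $\Lambda$. This section contains none of the 27 lines, so it is irreducible, and it is smooth at $p$. In both cases $v_{B,s}=v_{C,s}$ for $s\leq2$, and Lemma \ref{plane} applies. From now on let $s>2$.

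\medskip{\bf Case 1.} \emph{$B$ is tangent at $p$ to a line or a smooth conic $C\subset X$.}

Let $n=(B\cdot C)_p\geq2$. If $s\leq n$, we conclude by (\ref{basic}) and Lemma \ref{plane}. If $s>n$, let $\Gamma=\nu_n^+(R_m)$ in coordinates adapted to $B$. It computes $v_{B,n}=v_{C,n}$, so $\Gamma\preceq_nE_m$ by Lemma \ref{plane}. For $0\neq f\in R_m$, write $Z(f)=rC+\Omega$ with $C\not\subset\Omega$. Then $r\leq m$ and $\nu_n^+(C)=(n,0)$. If $\nu_n^+(\Omega)=(i,j)$, then
$$i+nj\leq\Omega\cdot C\leq2m,$$
since $\Omega\cdot C$ is $m+r$ for a line and $2m$ for a conic. So either $j<m$, or $n=2$ and $\nu_n^+(f)=(2r,m)$. Lemma \ref{match} gives $\Gamma\preceq_sE_m$, and Lemma \ref{lead} finishes this case.

\medskip
In the remaining cases we assume that $B$ is tangent to no line and no smooth conic of $X$. Take $\Lambda$ as the $x$-axis and write
$$\Phi(x,y,0)=ax^2+bxy+cx^3+(\text{terms }x^iy^j\text{ with }i+2j\geq4).$$
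Here $(a,c)\neq(0,0)$, because $\Lambda\not\subset X$. The germ $B$ is a graph $y=\psi(x)$ with $\psi=O(x^2)$. We take exponents in the adapted coordinates $(x,y-\psi(x))$.

\medskip{\bf Case 2.} $a\neq0$.

Then $z|_B$ has order $2$, so for some constant $\kappa$ the plane section $C=\{y=\kappa z\}$ satisfies $(B\cdot C)_p\geq3$. It is smooth at $p$. Its component through $p$ is tangent to $B$, so $C$ is an irreducible cubic. The set $\Gamma=\nu_3^+(R_m)$ computes $v_{B,3}=v_{C,3}$, hence $\Gamma\preceq_3E_m$. If $Z(f)=rC+\Omega$ with $C\not\subset\Omega$, then
$$v_{C,3}(f)\leq3r+\Omega\cdot C=3m.$$
So $\Gamma\subset\{i+3j\leq3m\}$, and we conclude by Lemmas \ref{match} and \ref{lead}.

\medskip{\bf Case 3.} $a=b=0$.

The exponents $\nu_2^-$ of $1,x,y,z$ are $(0,0),(1,0),(0,1),(3,0)$. So $\nu_2^-(R_m)$ contains $F_m$, and hence equals it. We conclude by Lemmas \ref{FQ} and \ref{lead}.

\medskip{\bf Case 4.} $a=0$ and $b\neq0$.

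Now $D$ has a node at $p$, with one branch tangent to $B$. So $D$ is irreducible, and $\nu_2^-(D)=(1,1)$. Write $Z(f)=rD+\Omega$ with $D\not\subset\Omega$, and let $\nu_2^-(\Omega)=(i,j)$. The local intersection number of $\Omega$ with the branch tangent to $B$ is at least $i+2j$. With the other branch it is at least $\mult_p\Omega$. We have $2\mult_p\Omega\geq i+2j$, and by the definition of $\nu_2^-$ equality forces $i=0$. Since $\Omega\cdot D=3(m-r)$, either $i+2j<2(m-r)$ or $(i,j)=(0,m-r)$. Therefore
$$\nu_2^-(R_m)\subset\{(i,j)\ |\ j<m,\ i+j<2m\}\cup\{(r,m)\ |\ 0\leq r\leq m\}.$$
We map the right hand side into $E_m$. Send $(r,m)$ to $(2r,m)$. Fix the points with $j<m$ and $i-j\leq m$. Send each other point $(i,j)$ to $(3m-i,m-1-j)$, which lies in the region $\{j<m,\ i+j\geq2m,\ i-j\leq m\}$. This last move increases both $i+j$ and $j-i$. So the map is injective and does not decrease $i+sj$, and Lemma \ref{lead} completes the proof. \epf

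On a surface without Eckardt points, Theorem \ref{key} must be improved for $s<2$. Points on exactly one line were treated in Proposition \ref{modelT}. The next two lemmas treat the other points.

\begin{lem}\label{noline}
If $p$ lies on no line, then $T_m$ bounds $v_{B,s}$ for all $B$ and all $s\geq1$.
\end{lem}

\pf{} The curve $D$ is irreducible with a double point at $p$. If $f\in R_m$ has multiplicity $d$ and $D$ has coefficient $r$ in $Z(f)$, then $2(d-2r)\leq3(m-r)$. So $r\geq2d-3m$, and $d\geq2r$ gives $d\leq2m$. Suppose that $2d\geq3m$ and put $\delta=2m-d$. The effective divisor $\Omega=Z(f)-(2d-3m)D$ has multiplicity $3\delta$, and $\Omega\cdot D=6\delta$. If $\Omega$ shares a tangent direction with $D$, then it contains $D$. By Lemma \ref{gap}, $\dim W_d\leq\max\{3\delta,1\}$.

Consider the set
$$P_m=\{(i,j)\in\N^2\ |\ 4i+3j<6m\}\cup\{(0,2m)\}.$$
It consists of $(0,2)+P_{m-1}$ and $3m$ points in the rows $0$ and $1$, so $|P_m|=h_m$. Its diagonal $d$ has $d+1$ points if $2d<3m$ and $\max\{3\delta,1\}$ points if $3m\leq2d\leq4m$, and these points have the largest possible values of $j$. So $\dim W_d$ is the size of this diagonal for each $d$, and $\nu_1^+(R_m)\preceq_sP_m$.

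The point $(0,2m)$ lies in $T_m$. Any other point of $P_m$ has $i<3\delta$, where $\delta=2m-i-j$, and thus $8m-5i-4j=4\delta-i\geq2$. So on $P_m\setminus T_m$ we have $i-j>m$ and $4i+3j<6m$, while on $T_m\setminus P_m$ we have $i-j\leq m$ and $4i+3j\geq6m$. The identity
$$7(i+sj)=(1+s)(4i+3j)+(4s-3)(j-i)$$
now shows that $P_m\preceq_sT_m$. \epf

It will be convenient to use the notation
\begin{equation}\label{du}
d=i+j,\qquad u=j-i,\qquad\eta=\frac{s-1}{s+1},\qquad\text{so that}\qquad\frac{2(i+sj)}{1+s}=d+\eta u.
\end{equation}

\begin{lem}\label{twolines}
If $p$ lies on exactly two lines and $1<s\leq2$, then for all $B$ and $k$,
$$\frac{w_k(v_{B,s})}{1+s}\leq\max\{\mu_k(\Sigma_m,s),\ \mu_k(\Sigma_m,1)\}.$$
\end{lem}

\pf{} If $B$ is tangent to one of the lines, this follows from (\ref{basic}) and Proposition \ref{modelS}. Otherwise let $\Gamma=\nu_1^+(R_m)$ in coordinates adapted to $B$. By Proposition \ref{modelS}, we have $\Gamma\subset\{d\leq2m,\ j\leq m\}$, and for $d<2m$ the diagonal $d$ of $\Gamma$ is given by $0\leq j\leq d-2\tau(d)$. Also $\Gamma$ contains $\{i+2j\leq2m\}$, since $\nu_1^+(R_1)=\{(0,0),(1,0),(2,0),(0,1)\}$. Let $t=2\mu_k(\Gamma,s)$, and note that $t\leq2m$. By Lemma \ref{lead}, it suffices to bound $t/2$.

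Suppose that $t\leq2m-\eta m$. A point of $\Sigma_m$ with $d+\eta u<t$ then has $d<2m$. Translation by $(\tau(d),-\tau(d))$ maps these points injectively to points of $\Gamma$ with $d+\eta u<t$. There are at most $h_m-k$ of the latter, so $2\mu_k(\Sigma_m,s)\geq t$.

Suppose that $t>2m-\eta m$, and put $\rho=\lfloor2m-t\rfloor$. As $\eta\leq\frac13$, we have $0\leq\rho<m/3$. The points with $d=2m-\delta$ and $0\leq j\leq\delta\leq\rho$ lie in $\Gamma$ and have $u\leq3\delta-2m<-m$. So at least $\binom{\rho+2}2$ points of $\Gamma$ satisfy $d+\eta u<t\leq d$.

On the other hand, a point of $\Gamma$ with $d<t\leq d+\eta u$ has $u\geq1$. Write $j=m-a$ and $u=2b+\epsilon+1$, with $a,b\in\N$ and $\epsilon\in\{0,1\}$. Then
$$b+(2a+\epsilon)\leq2a+\tfrac23u\leq2m-(d+\eta u)\leq2m-t.$$
The pair $(b,2a+\epsilon)$ determines the point, so there are at most $\binom{\rho+2}2$ such points. Since at least $k$ points of $\Gamma$ have $d+\eta u\geq t$, it follows that at least $k$ have $d\geq t$. Thus $t\leq w_k(\mult_p)=2\mu_k(\Sigma_m,1)$. \epf

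\pf{ of Theorem \ref{main}} We use Proposition \ref{reduce} and the continuity of $\mu_k(\Gamma,s)$ on $[1,\infty]$. If $X$ has an Eckardt point, then Theorem \ref{key} bounds $m/\alpha_{m,k}$ from above by the stated value, and Proposition \ref{modelE} bounds it from below.

Suppose that $X$ has no Eckardt point. For $s\geq2$ the upper bound is Theorem \ref{key}. For $1<s<2$ it is Lemma \ref{noline}, Proposition \ref{modelT} or Lemma \ref{twolines}, according as $p$ lies on zero, one or two lines. The value $s=1$ follows by continuity.

The lower bound follows from Propositions \ref{modelE}, \ref{modelT} and \ref{modelS}, once we know that $X$ has a point on exactly two lines and a tacnodal point. Any two intersecting lines provide the former. For the latter, take a line $L$ and a ramification point $p$ of the double cover $L\to\C P^1$ defined by $|H-L|$. The conic of this pencil through $p$ meets $L$ only at $p$. It is smooth, since otherwise $p$ would be an Eckardt point. So $p$ is tacnodal. \epf

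\section{Closed formulas}

\subsection{Subspaces of small dimension}

\pf{ of Theorem \ref{small}} Put $\sigma=A-1$ and $\mu=\mu_k(E_m,\sigma)$. We claim that
\begin{equation}\label{sandwich}
\mu\leq\frac m{\alpha_{m,k}(X)}\leq\max\{\mu,m\}.
\end{equation}
The first inequality is contained in Theorem \ref{main}. For $s\geq\sigma$, the number $\frac{i+sj}{1+s}$ lies between $\frac{i+\sigma j}{1+\sigma}$ and $j$, and $j\leq m$ on $E_m$. So $\mu_k(E_m,s)\leq\max\{\mu,m\}$. This proves the claim for $A=2$. For $A=3$ and $1\leq s\leq2$, the same number lies between $\frac{i+2j}3$ and $\frac{i+j}2$, and $i+j\leq2m$ on $T_m$. Moreover $\mu_k(T_m,2)=\mu$, since $T_m$ and $E_m$ both compute $v_{L,2}$ at a tacnodal point. So $\mu_k(T_m,s)\leq\max\{\mu,m\}$. Finally $\mu_k(\Sigma_m,s)\leq m$, and (\ref{sandwich}) follows.

For $0\leq e\leq m$, the points of $E_m$ with $i+\sigma j=(A+1)m-e$ are the points $(2m-e+\sigma b,\,m-b)$ with $0\leq Ab\leq e$, where $b=0$ is allowed only if $e$ is even. Their number is the number of times $e$ occurs in the sequence. Hence $A\mu=(A+1)m-e_k\geq Am$ if $e_k\leq m$, and $\mu<m$ otherwise. Now apply (\ref{sandwich}). \epf

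\pf{ of Theorem \ref{pencil}} We have $e_2=2$ for both values of $A$. So Theorem \ref{small} gives the result for $m\geq2$, as well as $\alpha_{1,2}\geq1$. Since $\mu_2(E_1,\infty)=1$, we also have $\alpha_{1,2}\leq1$. \epf

\subsection{Cubic surfaces with Eckardt points}

Put $\ell(d)=d-2\tau(d)$. Thus $\ell(d)=d$ for $d\leq m$, and for $d>m$ it is whichever of $m$ and $m-1$ has the parity of $d$.

\begin{thm}\label{closed}
Suppose that $X$ has an Eckardt point. Order $E_m$ by decreasing $i+j$, and each diagonal by decreasing $j$. Let $(i_0,j_0)$ be the $k$-th point, and put
$$n=i_0+j_0,\qquad a=j_0-i_0,\qquad b=\ell(n+1),\qquad t=\frac{2m}{\alpha_{m,k}(X)}.$$
Then $n\leq t\leq n+1$. If $a\leq0$, then $t=n$. If $a>0$, and $n\leq m-2$ or $n\geq m+5$, then
$$t=n+\frac a{a+b}.$$
\end{thm}

\pf{} In the notation (\ref{du}), the set $E_m$ is given by $d\geq0$, $u\equiv d\pmod2$ and $-\ell(d)\leq u\leq U(d)$, where $U(d)=2\ell(d)-d$. By Theorem \ref{main}, $t$ is the maximum over $0\leq\eta\leq1$ of the $k$-th largest value of $d+\eta u$ on $E_m$. Taking $\eta=0$ gives $t\geq n$. From now on let $\eta>0$.

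Let $n'$ be an integer. A point of $E_m$ with $d<n'<d+\eta u$ has $0<u\leq m$ and $n'-j<j\leq m$. So its reflection $(n'-i,n'-j)$ lies in $E_m$, and satisfies $d+\eta u<n'<d$. Counting in $E_m$, we obtain
$$\#\{d+\eta u>n'\}\leq\#\{d>n'\}+\#\{d=n',\ u>0\}.$$
The right hand side is less than $k$ for $n'=n+1$, and also for $n'=n$ if $a\leq0$. This proves the first two assertions.

Now assume the hypotheses of the last assertion. Then $n<2m$, and
\begin{equation}\label{ab}
a<b,\qquad a+2b\leq3\ell(n+r)\quad\text{for all }r\geq1.
\end{equation}
Indeed, if $n\leq m-2$, then $a\leq n$ and $b=n+1\leq\ell(n+r)$. If $n\geq m+5$, then $a\leq m-5$, and $b$ and $\ell(n+r)$ belong to $\{m-1,m\}$. Put $\theta=\frac a{a+b}<\frac12$. Since $\ell(n+r)\leq b+r-1$, the first $k$ points all satisfy $d+\frac u{a+b}\geq n+\theta$. So $t\geq n+\theta$.

For the reverse inequality, put $\lambda=1/\eta\geq1$. For $r\geq1$, let $G_r$ be the number of points of $E_m$ on the diagonal $n-r$ with $u>(r+\theta)\lambda$. Let $M_r$ be the number on the diagonal $n+r$ with $u\leq-(r-\theta)\lambda$. The reflection with $n'=n$ shows that $G_r\leq M_r$. We have
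$$\#\{d+\eta u>n+\theta\}\leq k-1+\Big\lceil\frac{a-\theta\lambda}2\Big\rceil_+-\sum_{r\geq1}(M_r-G_r).$$
It is therefore enough to prove that
\begin{equation}\label{goal}
\theta\lambda+2\sum_{r\geq1}(M_r-G_r)\geq a.
\end{equation}

On the diagonal $n+r$, the condition $u\leq-(r-\theta)\lambda$ implies $2j\leq n+\theta<2m$, so the constraint $u\leq U(n+r)$ is automatic. Hence
$$2M_r\geq\big(\ell(n+r)-(r-\theta)\lambda\big)_+.$$
If $G_r>0$, we also have $2G_r\leq U(n-r)-(r+\theta)\lambda+2$, and so
$$2(M_r-G_r)\geq2\theta\lambda+\gamma_r,\qquad\text{where }\gamma_r=\ell(n+r)-U(n-r)-2.$$
The partial sums $\gamma_1+\dots+\gamma_r$ are nonnegative. Indeed, if $n\leq m-2$, every term is nonnegative. If $n\geq m+5$, the terms with $n-r=m+4,m+3,\dots,m-1$ are $2,2,0,0,-2,-2$, and all the others are nonnegative.

Let $q\geq1$ be the first index with $G_q=0$, and put $\kappa=\frac{(2q-1)\theta}{q-\theta}\leq1$. The left hand side of (\ref{goal}) is at least
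$$(2q-1)\theta\lambda+\big(\ell(n+q)-(q-\theta)\lambda\big)_+\geq\kappa\,\ell(n+q).$$
If $q=1$, then $\kappa\,\ell(n+q)=a$. If $q\geq2$, then $\kappa\geq\frac{3\theta}{2-\theta}=\frac{3a}{a+2b}$, and (\ref{ab}) gives $\kappa\,\ell(n+q)\geq a$. This proves (\ref{goal}). \epf

\begin{rem}
At most $3m$ values of $k$ have $a>0$ and $m-1\leq n\leq m+4$. For these the exact value is given by Theorem \ref{main}, and it can differ from $n+\frac a{a+b}$. For example, if $m=3$ and $k=10$, then $n=a=3$ and $b=2$. But $\mu_{10}(E_3,\infty)=2$, so $t=4$ and $\alpha_{3,10}(X)=\frac32$.
\end{rem}

\begin{rem}
The set $\frac1mE_m$ equidistributes in the trapezoid with vertices $(0,0)$, $(1,0)$, $(2,1)$, $(0,1)$. So if $X$ has an Eckardt point, $m\to\infty$ and $k/h_m\to\xi<1$, then the bounds $n\leq t\leq n+1$ give
$$\alpha_{m,k}(X)\longrightarrow\frac2{3-\sqrt{6\xi}}\quad\text{for }\xi\leq\tfrac23,\qquad\alpha_{m,k}(X)\longrightarrow\frac2{\sqrt{3(1-\xi)}}\quad\text{for }\xi\geq\tfrac23.$$
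\end{rem}

\end{document}
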